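\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,latexsym,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{remark}{Remark}

\title{Hoping and preparing with two cones:\\ a short proof of the hope-and-prepare representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardier, Dong-Xuan and Nguyen characterized the incomplete preferences under which one act is ranked above another exactly when a worst-case and a best-case expected utility both rank it so. We give a short proof of their theorem in full generality, including uniqueness. The original proof builds two auxiliary complete preferences and applies the Gilboa--Schmeidler theorem to each. We need neither these preferences nor that theorem: the two sets of priors are the duals of two convex cones, the upper and lower contour sets of a single constant act. The case in which the two sets coincide follows in a few lines.
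\end{abstract}

\section{Introduction}

\begin{quotation}\textit{``Our life is frittered away by detail.''}\end{quotation}
\begin{flushright}-- Henry David Thoreau, \textit{Walden}\end{flushright}

A decision maker (DM) who does not know the odds may withhold judgment between two options unless one of them looks better both to a pessimist and to an optimist. \citet{BDN}, henceforth BDN, formalize this attitude by the \textit{hope-and-prepare} criterion
\begin{equation}\label{rep}
f\succsim g\iff
\begin{cases}
\min_{p\in C}\int u(f)\,dp\ \ge\ \min_{p\in C}\int u(g)\,dp,\\[4pt]
\max_{p\in D}\int u(f)\,dp\ \ge\ \max_{p\in D}\int u(g)\,dp,
\end{cases}
\end{equation}
where $f$ and $g$ are acts, $u$ is a utility function, and $C$ and $D$ are overlapping sets of priors. Their main theorem states that six axioms characterize this criterion and identify its parameters.

Their proof goes through the theory of complete preferences. From $\succsim$ they derive a pessimistic and an optimistic relation. They verify that each is complete, continuous, certainty independent, monotone, and averse or attracted to ambiguity. They then apply the maxmin theorem of \citet{GS} twice, and finally return to $\succsim$.

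We show that the priors can be read directly from $\succsim$. With acts expressed in utility units, consider
\[
P=\{\varphi:\varphi\succsim0\}\qquad\text{and}\qquad Q=\{\varphi:0\succsim-\varphi\}.
\]
The axioms say almost literally that these are closed convex cones containing the non-negative functions. By separation, each is cut out by a set of priors, and these sets are $C$ and $D$. This settles every comparison between an act and a constant. Two arbitrary acts are then compared through two explicit constants: the worst-case value of one and the best-case value of the other.

The only outside results we use are the mixture-space theorem and textbook facts on separation and the weak* topology. The original proof relies on these too, in addition to the maxmin theorem.

Section~\ref{sec:lit} credits the ideas on which we draw. Section~\ref{sec:setup} recalls the framework. Section~\ref{sec:results} states the results and compares the two arguments, and Section~\ref{sec:conc} concludes. The appendix contains the complete proofs.

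\section{Related literature}\label{sec:lit}

The criterion and both theorems below are due to BDN; our contribution is the proof. We know of no earlier proof other than theirs. They also report a lengthier one for a previous formulation with strict preferences. We retain from them the principle that comparisons with constant acts determine $C$ and $D$, the device of treating strict inequalities first and passing to a limit, and the use of separation to obtain $C\cap D\ne\emptyset$. Our check that the representation implies the axioms is essentially theirs, as is the idea of mixing an act with a perfect hedge in the concordant case.

The next closest work is \citet{E}, on twofold preferences, where Axiom~\ref{conv} originates. For a strict relation and finitely many states, these authors attach to each act the infimum and the supremum of the utilities of the constants incomparable to it. They obtain integral representations by establishing additivity and monotonicity properties of these two functionals. In discussing a two-state example, they also observe that the contour sets of a constant act are those of a Bewley preference. Our proof starts from the analogous fact, so that the functionals appear only after the priors have been found.

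The duality between closed convex cones and sets of priors, Lemma~\ref{lem} below, is classical. It underlies the theorem of \citet{B} and the theory of almost desirable gambles of \citet{W}; see also \citet{BFZV}. We include its short proof. Extending from utility profiles to all simple functions by homogeneity is also a standard device \citep{GS,GMM}.

\section{Setup and representation}\label{sec:setup}

\subsection{Model}

The framework is that of BDN. Let $S$ be a non-empty set of states, $\Sigma$ an algebra on $S$, and $X$ a convex subset of a real vector space with at least two points. An \textit{act} is a $\Sigma$-measurable map from $S$ to $X$ with finitely many values. The set of acts is $\mathcal F$, mixtures are taken state by state, and each $x\in X$ is identified with a constant act.

As in BDN, the relation $\succsim$ on $\mathcal F$ is assumed throughout to be a preorder, that is, reflexive and transitive. Its asymmetric and symmetric parts are $\succ$ and $\sim$. The notation $f\Join g$ means that neither $f\succsim g$ nor $g\succsim f$.

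Let $B_0$ be the space of real-valued $\Sigma$-measurable simple functions, with the supremum norm. Real numbers are identified with constant functions, and $u(f)$ stands for $u\circ f$. Let $\Delta$ be the set of finitely additive probabilities on $\Sigma$. Writing $p(\varphi)=\int\varphi\,dp$ identifies $\Delta$ with the set of positive linear functionals on $B_0$ such that $p(1)=1$. It carries the weak* topology, the coarsest in which $p\mapsto p(\varphi)$ is continuous for every $\varphi\in B_0$.\footnote{Bounded measurable test functions give the same topology on $\Delta$, since they are uniform limits of simple ones.}

\subsection{Hope-and-prepare preferences}

\begin{definition}\label{def}
The relation $\succsim$ is a \textit{hope-and-prepare preference}, with \textit{representation} $(u,C,D)$, if \eqref{rep} holds for all $f,g\in\mathcal F$, where $u:X\to\mathbb R$ is affine and non-constant, and $C,D\subseteq\Delta$ are convex and compact with $C\cap D\neq\emptyset$. It is \textit{concordant} if $C=D$.
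\end{definition}

Cone duality is usually applied under the full independence axiom, when the ranking of $f$ and $g$ depends only on $u(f)-u(g)$. This fails here. With two states and $C=D=\Delta$, the utility profiles $(1,0)$ and $(0,1)$ are indifferent, yet their difference is incomparable to $0$. We therefore use cones only to compare acts with constants, and we need one for each direction of comparison.

\section{Representation results}\label{sec:results}

\subsection{Characterization of hope-and-prepare preferences}

The axioms are numbered as in BDN. Each is required for all $f,g,h\in\mathcal F$ and $x,y\in X$.

\begin{axiom}\label{ord}
Any two constant acts are comparable, and not all of them are indifferent.
\end{axiom}

\begin{axiom}\label{cont}
The weights $\alpha\in[0,1]$ with $\alpha f+(1-\alpha)g\succsim h$ form a closed set, and so do those with $h\succsim\alpha f+(1-\alpha)g$.
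\end{axiom}

\begin{axiom}\label{ind}
If $0<\alpha<1$, then $f\succsim g\iff\alpha f+(1-\alpha)x\succsim\alpha g+(1-\alpha)x$.
\end{axiom}

\begin{axiom}\label{conv}
Both contour sets of $x$, namely $\{f:f\succsim x\}$ and $\{f:x\succsim f\}$, are convex.
\end{axiom}

\begin{axiom}\label{mon}
One has $f\succsim g$ whenever $f(s)\succsim g(s)$ in every state $s$.
\end{axiom}

\begin{axiom}\label{two}
Together, $f\Join x$, $x\succ g$, $g\Join y$ and $f\succ y$ imply $f\succ g$.
\end{axiom}

\begin{theorem}[BDN, Theorem 1]\label{main}
A preorder on $\mathcal F$ satisfies Axioms~\ref{ord}--\ref{two} if and only if it is a hope-and-prepare preference. In its representation, the pair $(C,D)$ is unique, and $u$ is unique up to positive affine transformation.
\end{theorem}

The proof in Appendix~\ref{app:main} is simpler than the original in three respects.

First, there are no derived preferences. Steps 1--4 of BDN, which establish the properties of their two auxiliary relations, are not needed. Neither is the maxmin theorem, whose own proof constructs a certainty-equivalent functional, extends it, and proves it constant-additive and superadditive before separating. We separate directly from the contour sets in Axiom~\ref{conv}.

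Second, we rescale $\succsim$ itself, once, at the outset. Adding a constant to a utility profile is then always possible. In the original proof, the possible boundedness of $u(X)$ has to be dealt with separately when proving certainty independence, when proving $C\cap D\neq\emptyset$, and in the final approximation.

Third, the constants to which Axiom~\ref{two} is applied are explicit, and its four hypotheses are read off one chain of inequalities.

\subsection{Characterization of concordant hope-and-prepare preferences}

The same cones give the second representation result of BDN. The next two axioms are required for all $f,h\in\mathcal F$, $x\in X$ and $\alpha\in(0,1]$.

\begin{axiom}\label{pess}
If $f\succsim x$, then $\alpha f+(1-\alpha)h\succsim\alpha x+(1-\alpha)h$.
\end{axiom}

\begin{axiom}\label{opt}
If $x\succsim f$, then $\alpha x+(1-\alpha)h\succsim\alpha f+(1-\alpha)h$.
\end{axiom}

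\begin{theorem}[BDN, Theorem 2]\label{conc}
Let $\succsim$ have the representation $(u,C,D)$. Then Axiom~\ref{pess} is equivalent to $D\subseteq C$, and Axiom~\ref{opt} is equivalent to $C\subseteq D$. Hence Axioms~\ref{ord}--\ref{opt} characterize concordant hope-and-prepare preferences.
\end{theorem}

In terms of the cones, the two axioms amount to $P\subseteq Q$ and $Q\subseteq P$.

\section{Conclusion}\label{sec:conc}

A hope-and-prepare preference is determined by its utility function and two cones. Axioms~\ref{ord}--\ref{mon} produce the cones, and with them the priors. Axiom~\ref{two} then turns comparisons with constants into comparisons between arbitrary acts. The pessimistic and optimistic rankings remain the natural way to interpret the criterion, but they need not be constructed in order to derive it.

\section*{Appendix: Proofs}
\appendix

We use the following standard results.

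\medskip\noindent\textit{Mixture-space theorem} \citep{HM}. A complete preorder on the convex set $X$ that satisfies Axioms~\ref{cont} and~\ref{ind} for constant acts is represented by an affine function, unique up to positive affine transformation.

\medskip\noindent\textit{Separation} \citep[Theorem 3.4]{R}. Let $A$ and $B$ be disjoint non-empty convex subsets of a real locally convex space, with $A$ compact and $B$ closed. Then $\max_A\ell<\inf_B\ell$ for some continuous linear functional $\ell$.

\medskip
We apply separation in $B_0$, and in its dual with the weak* topology. In the dual, the continuous linear functionals are the maps $p\mapsto p(\varphi)$ with $\varphi\in B_0$, and $\Delta$ is compact \citep[3.14 and 3.15]{R}.

For $K\subseteq B_0$, let
\[
K^*=\{p\in\Delta:p(\varphi)\ge0\text{ for all }\varphi\in K\}.
\]
This set is convex and closed in $\Delta$, hence compact.

\begin{lemma}\label{lem}
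Let $K\subsetneq B_0$ be a closed convex cone containing all non-negative functions. Then $E=K^*$ is the one and only non-empty compact convex set $E\subseteq\Delta$ such that
\[
K=\{\varphi\in B_0:p(\varphi)\ge0\text{ for all }p\in E\}.
\]
\end{lemma}

\begin{proof}
Let $\varphi\notin K$. Separation gives a linear $\ell$ with $\ell(\varphi)<\inf_K\ell$, and this infimum is $0$ because $K$ is a cone. In particular, $\ell$ is positive. Applying it to $\varphi+\|\varphi\|\ge0$ shows that $\ell(1)>0$. So $p=\ell/\ell(1)$ belongs to $K^*$, and $p(\varphi)<0$. Hence $K^*$ is non-empty and has the stated property.

If $E$ also has the property, then $E\subseteq K^*$. Let $q\in\Delta\setminus E$. Separating $q$ from $E$ and subtracting a constant gives $\varphi\in B_0$ with $q(\varphi)<0=\min_{p\in E}p(\varphi)$. Then $\varphi\in K$, so $q\notin K^*$.
\end{proof}

Whenever non-empty compact sets $C,D\subseteq\Delta$ are given, we write
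\[
m(\varphi)=\min_{p\in C}p(\varphi),\qquad M(\varphi)=\max_{p\in D}p(\varphi).
\]

\section{Proof of Theorem \ref{main}}\label{app:main}

\noindent\textbf{Sufficiency.} Let $\succsim$ have the representation $(u,C,D)$. The maps $m$ and $M$ fix constants, are $1$-Lipschitz, commute with $\varphi\mapsto a\varphi+t$ for $a>0$ and $t\in\mathbb R$, and are monotone. As $u$ is affine and non-constant, these four properties give Axioms~\ref{ord}, \ref{cont}, \ref{ind} and~\ref{mon}, respectively. Since $C\cap D\ne\emptyset$, we have $m\le M$, so
\begin{equation}\label{const}
f\succsim x\iff m(u(f))\ge u(x),\qquad x\succsim f\iff u(x)\ge M(u(f)).
\end{equation}
Axiom~\ref{conv} follows because $m$ is concave and $M$ is convex. Under the hypotheses of Axiom~\ref{two}, \eqref{const} gives $m(u(f))\ge u(y)>m(u(g))$ and $M(u(f))>u(x)\ge M(u(g))$, so $f\succ g$.

\bigskip\noindent\textbf{Necessity.} Let $\succsim$ satisfy Axioms~\ref{ord}--\ref{two}. The mixture-space theorem gives a non-constant affine $u$ representing $\succsim$ on $X$. Add a constant to $u$ so that $0$ is interior to the interval $u(X)$.

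\begin{step}\label{s1}
There is a preorder on $B_0$, also written $\succsim$, such that $f\succsim g\iff u(f)\succsim u(g)$. It is invariant under multiplication by positive scalars, orders constants as real numbers, and satisfies Axioms~\ref{cont}--\ref{two} with $(B_0,\mathbb R)$ in place of $(\mathcal F,X)$.
\end{step}

The set $V=\{u(f):f\in\mathcal F\}$ consists of all $u(X)$-valued elements of $B_0$, so it is a convex neighborhood of $0$. By Axiom~\ref{mon}, acts with the same utility profile are indifferent. Thus $\succsim$ induces a preorder on $V$, which inherits the axioms because $u$ is affine.

By Axiom~\ref{ind} with the constant $0$, a comparison in $V$ is unaffected when both sides are multiplied by a number in $(0,1)$. So, given $\varphi,\psi\in B_0$, the statement $a\varphi\succsim a\psi$ has the same truth value for all $a>0$ with $a\varphi,a\psi\in V$. Take it as the definition of $\varphi\succsim\psi$. This extends the relation on $V$, is invariant under positive scaling, and orders constants as real numbers.

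Each instance of reflexivity, of transitivity, or of an axiom involves only finitely many functions and their mixtures. A common positive factor brings them all into $V$, and preserves mixtures, constancy and pointwise order. Hence these properties hold on $B_0$, which proves Step~\ref{s1}.

\medskip
We record two consequences. Axiom~\ref{ind} with $\alpha=\frac12$, followed by doubling, gives
\begin{equation}\label{shift}
\varphi\succsim\psi\iff\varphi+t\succsim\psi+t\qquad(t\in\mathbb R).
\end{equation}
Axiom~\ref{cont}, applied to mixtures of $\varphi+1$ and $\varphi$, gives
\begin{equation}\label{lim}
\varphi+\varepsilon\succsim\psi\text{ for all }\varepsilon>0\quad\Longrightarrow\quad\varphi\succsim\psi.
\end{equation}

\begin{step}\label{s2}
There are compact convex sets $C,D\subseteq\Delta$ with $C\cap D\neq\emptyset$ such that, for all $\varphi\in B_0$ and $t\in\mathbb R$,
\begin{equation}\label{key}
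\varphi\succsim t\iff m(\varphi)\ge t,\qquad t\succsim\varphi\iff t\ge M(\varphi).
\end{equation}
\end{step}

Let $K$ be either $P=\{\varphi:\varphi\succsim0\}$ or $Q=\{\varphi:0\succsim-\varphi\}$. It is a convex cone, by scale invariance and Axiom~\ref{conv}, and it contains $0$ but not $-1$. By Axiom~\ref{mon} and transitivity, it contains every function that pointwise dominates one of its elements.

It is also closed. If $\varphi$ is in its closure and $\varepsilon>0$, then $\varphi+\varepsilon$ dominates an element of $K$, so $\varphi+\varepsilon\in K$. For $K=P$ this reads $\varphi+\varepsilon\succsim0$. For $K=Q$ it reads $\varepsilon\succsim-\varphi$, by \eqref{shift}. In both cases \eqref{lim} gives $\varphi\in K$.

Set $C=P^*$ and $D=Q^*$. By \eqref{shift}, $\varphi\succsim t$ means $\varphi-t\in P$, and $t\succsim\varphi$ means $t-\varphi\in Q$. Lemma~\ref{lem} now shows that $C$ and $D$ are non-empty and that \eqref{key} holds.

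In particular, $M(\varphi)\succsim\varphi\succsim m(\varphi)$, so $M\ge m$. If $C$ and $D$ were disjoint, separation would give $\varphi$ with $M(\varphi)<m(\varphi)$. Hence $C\cap D\ne\emptyset$.

\begin{step}\label{s3}
One has $\varphi\succsim\psi$ if and only if $m(\varphi)\ge m(\psi)$ and $M(\varphi)\ge M(\psi)$.
\end{step}

If $\varphi\succsim\psi$, then $M(\varphi)\succsim\varphi\succsim\psi\succsim m(\psi)$, and both inequalities follow from transitivity and \eqref{key}.

Conversely, suppose first that both inequalities are strict. Put $x=M(\psi)$ and $y=m(\varphi)$, so that $\varphi\succsim y$ and $x\succsim\psi$. If $y\ge x$, transitivity gives $\varphi\succsim\psi$. Otherwise,
\[
m(\psi)\ <\ y=m(\varphi)\ <\ x=M(\psi)\ <\ M(\varphi).
\]
By \eqref{key}, we then have $\varphi\Join x$, $x\succ\psi$, $\psi\Join y$ and $\varphi\succ y$, and Axiom~\ref{two} gives $\varphi\succ\psi$. If the inequalities are only assumed weak, they are strict for $\varphi+\varepsilon$ and $\psi$, for every $\varepsilon>0$. So $\varphi+\varepsilon\succsim\psi$, and \eqref{lim} gives $\varphi\succsim\psi$.

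\paragraph{Conclusion.} Taking $\varphi=u(f)$ and $\psi=u(g)$ in Step~\ref{s3} shows that $(u,C,D)$ represents $\succsim$.

Let $(u',C',D')$ be any representation. Since $u'$ represents $\succsim$ on $X$, it is a positive affine transformation of $u$, and replacing it by $u$ does not affect \eqref{rep}. Apply \eqref{const} to $(u,C',D')$, with a consequence of utility $0$. After scaling, this gives
\[
P=\{\varphi:p(\varphi)\ge0\text{ for all }p\in C'\},\qquad
Q=\{\varphi:p(\varphi)\ge0\text{ for all }p\in D'\}.
\]
By Lemma~\ref{lem}, $C'=C$ and $D'=D$.\qed

\begin{remark}
The argument also yields the maxmin representation that it replaces. Suppose that $\succsim$ is complete and satisfies Axioms~\ref{ord}--\ref{ind} and~\ref{mon}, and that the sets $\{f:f\succsim x\}$ are convex. The rescaling of Step~\ref{s1} and the part of Step~\ref{s2} concerning $P$ give the first equivalence in \eqref{key}. So $\varphi\succsim m(\varphi)$ and, by completeness, $m(\varphi)+\varepsilon\succsim\varphi$ for all $\varepsilon>0$. By \eqref{lim}, $\varphi\sim m(\varphi)$.
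\end{remark}

\section{Proof of Theorem \ref{conc}}

\noindent\textbf{Sufficiency.} Suppose that $D\subseteq C$ and $f\succsim x$. By \eqref{const}, $p(u(f))\ge u(x)$ for every $p\in C\cup D$. Under each such $p$, the expected utility of $\alpha f+(1-\alpha)h$ is therefore at least that of $\alpha x+(1-\alpha)h$. Taking minima over $C$ and maxima over $D$ gives Axiom~\ref{pess}. If $C\subseteq D$ and $x\succsim f$, then $u(x)\ge p(u(f))$ for every $p\in C\cup D$, and Axiom~\ref{opt} follows in the same way.

\medskip\noindent\textbf{Necessity.} By Appendix~\ref{app:main}, $C=P^*$ and $D=Q^*$. Each of Axioms~\ref{pess} and~\ref{opt} passes to $B_0$ by the argument of Step~\ref{s1}. Under Axiom~\ref{pess}, mixing both sides of $\varphi\succsim0$ equally with $-\varphi$ gives $0\succsim-\varphi/2$. Thus $P\subseteq Q$, and $D\subseteq C$. Under Axiom~\ref{opt}, mixing both sides of $0\succsim-\varphi$ equally with $\varphi$ gives $\varphi/2\succsim0$. Thus $Q\subseteq P$, and $C\subseteq D$.

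The last assertion of the theorem now follows from Theorem~\ref{main}.\qed

\end{document}
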